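# A short proof of Farrell's theorem on treatment effect inference after model selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farrell (2015, corrected 2018) showed that the doubly robust estimator, computed without sample splitting, gives uniformly valid inference on the mean effects of a multivalued treatment. We give a short, self-contained proof. The hard case is a propensity score whose covariates were selected using the outcomes. Here the inverse multinomial logit weight is exactly a sum of exponentials, and one elementary inequality bounds its whole power series. This replaces both linearisations in the original proof, its Hessian estimates and its moderate deviation theory. It also removes three hypotheses. A separate section verifies the remaining hypotheses for the group lasso.

## 1. Previous results and what is new

The result in question is Theorem 3 and Corollary 2 of Farrell [6], summarised there as Theorem 1. It concerns the estimator of Robins, Rotnitzky and Zhao [11] with a generic first stage fitted on the same sample. It requires a rate only for the *product* of the two first-stage mean-square errors.

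To my knowledge, Farrell's is the only proof in this generality. Related results, reviewed in [10], have different hypotheses or estimators:

- Belloni, Chernozhukov and Hansen [2] require each first-stage error to be $o_P(n^{-1/4})$.
- Cross-fitting [5] allows a short proof but changes the estimator.
- Chen, Syrgkanis and Austern [4] assume leave-one-out stability.
- Tan [13] uses specially calibrated fits.

The difficulty lies in one term: the average of the outcome noise times the error in the inverse propensity weights. If the weights do not depend on the outcomes, Farrell bounds this term by its conditional variance. I keep that step and his initial decomposition.

The weights do depend on the outcomes when, for example, both models are refitted on the union of the selected covariates [6, 7]. Farrell calls this "additional randomness". He linearises the weight in the propensity score, and then the score in its coefficients. The linear part is handled by moderate deviations for self-normalised sums, at the cost of assuming

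$$\log p=o(n^{1/3}).\tag{1}$$

The two quadratic remainders are bounded in absolute value, one of them through estimates for the multinomial Hessian. In the notation below, this costs

$$\max_i|u_{t,i}|\;\|\hat\pi_t-\pi_t\|^2=o_P(n^{-1/2}).\tag{2}$$

**What is new.** The proof here does not linearise. Every term of the exponential series is multiplied by centred noise, so the higher terms are as easy to bound as the linear one. As a result, (1), (2) and the sparsity assumption are not needed. The six remainders in the original variance proof are also replaced by continuity of inner products. Section 3 is the entire proof. It uses only elementary inequalities and the classical limit theorems.

The ingredients are familiar. The exponential form of logistic weights is used in calibration [13], and expansion into monomials is a known device in learning theory [12]. A bound like Lemma 2 can also be obtained from the contraction principle [8], which we do not need.

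## 2. The theorem

The observations $(Y_i,D_i,X_i)$, $i\le n$, are i.i.d. from a law $P_n$. The treatment $D$ takes values in a fixed set $\{0,\dots,T\}$. Write $\mathbb E_n$ for the sample mean and $\|f\|=(\mathbb E_nf^2)^{1/2}$. Positive constants $c,C$ do not depend on $n$ and may change from line to line.

Let $z=z(X)\in[-1,1]^p$ be the regressors, where $p=p_n$ is arbitrary, and put $\ell=\sqrt{\log 2p}$. Any fixed bound on the regressors reduces to this one by rescaling.

For each treatment $t$, define

$$d_t=1\{D=t\},\qquad \pi_t=P(D=t\mid X),\qquad m_t=E[Y\mid D=t,X],\qquad u_t=d_t(Y-m_t).$$

The target is $\mu_t=Em_t$. Under mean independence it equals the mean potential outcome $EY(t)$. Given estimates $\hat\pi_t$ and $\hat m_t$, put

$$a_t=d_t/\pi_t,\qquad \hat a_t=d_t/\hat\pi_t,\qquad \Delta_t=\hat m_t-m_t.$$

The estimator and its influence function are

$$\hat\mu_t=\mathbb E_n[\hat m_t+\hat a_t(Y-\hat m_t)],\qquad \psi_t=m_t-\mu_t+a_tu_t.$$

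Since $E[u_t\mid X,D]=0$ and $d_rd_t=0$ for $r\ne t$, the covariance matrix of $\psi$ is

$$V_{rt}=1\{r=t\}\,E(a_tu_t)^2+E[(m_r-\mu_r)(m_t-\mu_t)].$$

It is estimated by

$$\hat V_{rt}=1\{r=t\}\,\|\hat a_t(Y-\hat m_t)\|^2+\mathbb E_n[(\hat m_r-\hat\mu_r)(\hat m_t-\hat\mu_t)].$$

We assume the following for every $t$.

- **(M)** $\pi_t\ge c$, $\;E[u_t^4\mid X,D]\le C$, and $E|m_t|^{2+c}\le C$.
- **(F1)** $\|\hat\pi_t-\pi_t\|+\|\Delta_t\|=o_P(1)$.
- **(F2)** $\|d_t(\hat\pi_t-\pi_t)\|\,\|d_t\Delta_t\|=o_P(n^{-1/2})$.
- **(F3)** $\mathbb E_n[(1-a_t)\Delta_t]=o_P(n^{-1/2})$.
- **(F4)** $\max_i|\hat a_{t,i}|=O_P(1)$.

We also assume one of two alternatives. Let $\mathcal F=\sigma(X_i,D_i:i\le n)$. Let $q_t(\gamma)=e^{z'\gamma_t}/\sum_{r=0}^Te^{z'\gamma_r}$ be the multinomial logit probabilities, with $\gamma_0=0$.

- **(A)** The fitted values $\hat\pi_t(X_i)$ are $\mathcal F$-measurable.
- **(B)** $\hat\pi_t=q_t(\hat\gamma)$, and $\ell\max_t\|\hat\gamma_t-\gamma_t^*\|_1=o_P(1)$ for some nonrandom $\gamma^*$. The estimate $\hat\gamma$ may depend on all the data in any way.

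**Theorem 1.** *Assume (M), (F1)–(F4), and either (A) or (B).*

1. *For each $t$, $\sqrt n(\hat\mu_t-\mu_t)=\sqrt n\,\mathbb E_n\psi_t+o_P(1)$.*
2. *Each of the two terms of $\hat V_{rt}$ differs from the corresponding term of $V_{rt}$ by $o_P(1)$.*
3. *If $\liminf\lambda_{\min}(V)>0$, then $V^{-1/2}\sqrt n(\hat\mu-\mu)\to_dN(0,I)$.*
4. *Let $G:\mathbb R^{T+1}\to\mathbb R$ be continuously differentiable. Let $\mathbf P_n$ be sets of laws such that every sequence $P_n\in\mathbf P_n$ satisfies the preceding hypotheses, including that of part 3, and $\liminf\|\nabla G(\mu)\|_2>0$. Then, with $c_\alpha=\Phi^{-1}(1-\alpha/2)$,*

$$\sup_{P\in\mathbf P_n}\left|P\left(|G(\hat\mu)-G(\mu)|\le c_\alpha\sqrt{\nabla G(\hat\mu)'\hat V\nabla G(\hat\mu)/n}\right)-(1-\alpha)\right|\to0.$$

**Comparison with [6].** Farrell's Assumptions 1 and 2 imply (M), because

$$E[u_t^4\mid X,D]\le E[(Y(t)-m_t)^4\mid X]/\pi_t.$$

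His Assumption 3 implies (F1)–(F3), with (F3) being the condition added in his 2018 correction. Alternative (A) is his case without additional randomness. For the other case he assumes (B), together with sparsity, (1), (2) and an $\ell_1$ rate for the outcome coefficients.

Two conditions stated here are tacit in [6]. Condition (F4) is used in the bounds on the remainders $R_1$, $R_{12}$ and $R_{22}$ there. Nondegeneracy of $V$ is used in standardising by $V^{-1/2}$. Section 4 shows that the statement in [6] fails if either is left out.

## 3. The proof

**Lemma 2.** *Let $\xi_1,\dots,\xi_n$ be independent and centred, with $v^2=\sum_iE\xi_i^2<\infty$. Fix $z_1,\dots,z_n\in[-1,1]^p$, and set*

$$M_k=\max_{j_1,\dots,j_k\le p}\Big|\sum_i\xi_iz_{ij_1}\cdots z_{ij_k}\Big|,\qquad M=\sum_{k\ge1}\frac{M_k}{k!}.$$

*Then $EM_k\le3v\ell\sqrt k$ and $EM\le9v\ell$. Moreover,*

$$\Big|\sum_i\xi_i\big(e^{z_i'\delta}-1\big)\Big|\le M\|\delta\|_1\qquad\text{for all }\delta\text{ with }\|\delta\|_1\le1.$$

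*Proof.* Multiplying out gives $|\sum_i\xi_i(z_i'\delta)^k|\le M_k\|\delta\|_1^k$. Dividing by $k!$ and summing proves the last claim.

Let $M_k'$ be $M_k$ with $\xi_i$ replaced by $\varepsilon_i\xi_i$, where the $\varepsilon_i$ are independent random signs. Subtracting an independent copy of $\xi$ and using Jensen's inequality gives $EM_k\le2EM_k'$. Put $R^2=\sum_i\xi_i^2$. Since $\cosh x\le e^{x^2/2}$, every $h>0$ satisfies

$$\exp\big(hE[M_k'\mid\xi]\big)\le E[e^{hM_k'}\mid\xi]\le2p^ke^{h^2R^2/2}.$$

Optimising over $h$ gives $E[M_k'\mid\xi]\le R\ell\sqrt{2k}$. Finally, $ER\le v$, $\;2\sqrt2<3$, and $\sum_{k\ge1}\sqrt k/k!\le e<3$. ∎

**Proof of Theorem 1.** We use Markov's inequality conditionally: if $W\ge0$, then $W=O_P(E[W\mid\mathcal F])$.

*Step 1: decomposition.* Fix $t$ and drop it from the notation. Let

$$w=\hat a-a=\hat a(\pi-\hat\pi)/\pi.$$

By (M), (F1) and (F4), $\max_i|w_i|=O_P(1)$ and $\|w\|=O_P(1)\|d(\hat\pi-\pi)\|=o_P(1)$. Since $\hat a(Y-\hat m)=\hat a(u-\Delta)$,

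$$\hat\mu-\mu-\mathbb E_n\psi=\mathbb E_n[(1-a)\Delta]-\mathbb E_n[w\Delta]+\mathbb E_n[uw].$$

The first term is $o_P(n^{-1/2})$ by (F3). So is the second, by (F2) and $|\mathbb E_n[w\Delta]|\le\|w\|\,\|d\Delta\|$.

*Step 2: the noise term.* Given $\mathcal F$, the $u_i$ are independent and centred, with bounded variances. Hence

$$\sqrt n\,\mathbb E_n[uf]=O_P(\|f\|)\qquad\text{for any $\mathcal F$-measurable }f_1,\dots,f_n.\tag{3}$$

Under (A), taking $f=w$ proves part 1.

Under (B), we have the exact formula

$$\hat a=\sum_{r=0}^Tb_r\,e^{z'\delta_r},\qquad b_r=d\,e^{z'(\gamma_r^*-\gamma_t^*)},\qquad \delta_r=(\hat\gamma_r-\gamma_r^*)-(\hat\gamma_t-\gamma_t^*).$$

The $b_r$ are nonnegative and $\mathcal F$-measurable, and $\rho=\max_r\|\delta_r\|_1$ satisfies $\ell\rho=o_P(1)$. Put $b=\sum_rb_r$. As $|z'\delta_r|\le\rho$, we have $|b-\hat a|\le(e^\rho-1)\hat a$. Thus $\|b-a\|=o_P(1)$ and $\|b_r\|\le\|b\|=O_P(1)$. Now write

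$$\sqrt n\,\mathbb E_n[uw]=\sqrt n\,\mathbb E_n[u(b-a)]+\sum_r\sqrt n\,\mathbb E_n\big[ub_r(e^{z'\delta_r}-1)\big].$$

The first term is $o_P(1)$ by (3). For the others, apply Lemma 2 conditionally on $\mathcal F$, with $\xi_i=u_ib_{r,i}/\sqrt n$, so that $v\le C\|b_r\|$. The lemma holds for all $\delta$ in the unit ball at once, so it applies to the random $\delta_r$ when $\rho\le1$. Each term is therefore $O_P(\ell\rho)=o_P(1)$. This proves part 1.

*Step 3: variances.* We have $\|wu\|^2\le\max_i|w_i|\,\|w\|\,\|u^2\|=o_P(1)$. Part 1 gives $\hat\mu-\mu=o_P(1)$. Consequently

$$\|\hat a(Y-\hat m)-au\|\le\|wu\|+\|\hat a\Delta\|=o_P(1),\qquad \|(\hat m-\hat\mu)-(m-\mu)\|=o_P(1).$$

The terms of $\hat V$ are empirical inner products. By Cauchy–Schwarz, they are within $o_P(1)$ of the same inner products formed from $a_tu_t$ and $m_t-\mu_t$. These variables have uniformly bounded moments of an order greater than two. The weak law of large numbers for triangular arrays gives part 2.

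*Step 4: normality and uniformity.* The vector $\mu$ and the matrix $V$ are bounded. So every subsequence has a further subsequence on which $\mu\to\mu_\infty$ and $V\to V_\infty$, with $V_\infty$ positive definite. Along it, part 1 and Lyapunov's theorem give $\sqrt n(\hat\mu-\mu)\to_dN(0,V_\infty)$. This proves part 3.

In part 4 we also have $\nabla G(\mu_\infty)\ne0$. The mean value theorem, part 2 and Slutsky's lemma show that coverage tends to $1-\alpha$ along the same subsequence. It therefore does so along every sequence $P_n\in\mathbf P_n$. Choose $P_n$ within $1/n$ of the supremum to conclude. ∎

## 4. Three conditions that cannot be dropped

In each example $T=1$, $D$ is a fair coin, and $\hat m_t=m_t=0$.

**Bounded weights.** Let $Y(0)=Y(1)=Y$ be a random sign and let $X$ be Bernoulli$(n^{-3/4})$, with $Y,D,X$ independent. Take $z=(1,1-2X)$ and $\hat\gamma_1=\gamma_1^*=(-n/2,n/2)$. Then $1/\hat\pi_1=1+e^{nX}$ and

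$$\|\hat\pi_t-\pi_t\|^2\le\mathbb E_nX=O_P(n^{-3/4}).$$

Farrell's Assumptions 1–5 hold, as do (A) and (B), and $V=2I$. However, the number of units with $D=X=1$ diverges in probability. With probability tending to one, the sum of their outcomes is a nonzero integer, and then $|\hat\mu_1|\ge e^n/n-2$. So (F4) cannot be omitted.

**Nondegeneracy.** Let $z=1$ and $Y(t)=1\{D\ne t\}\varepsilon$, where $\varepsilon$ is an independent random sign. Take $\hat\pi_t=1/2$. Farrell's assumptions hold, including his lower bound on $E(Y(t)-m_t)^2$. But the observed outcome is identically zero, so $V=0$.

This cannot occur under full unconfoundedness. In that case $\lambda_{\min}(V)\ge\min_tE(Y(t)-m_t)^2$, which his Assumption 2 bounds away from zero.

**The rate in (B).** Let $p=4^n$ and $X=z$. Let $Y,z_1,\dots,z_p$ be independent random signs, independent of $D$, and take $\gamma^*=0$. With probability $1-(1-2^{-n})^p\to1$, some coordinate $j$ has $z_{ij}=Y_i$ for every $i$. On that event set $\hat\gamma_1=-n^{-1/2}e_j$, and otherwise set $\hat\gamma_1=0$.

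Then (M) and (F1)–(F4) hold, and $\ell\|\hat\gamma_1\|_1=O(1)$. On the same event,

$$\sqrt n(\hat\mu_1-\mu_1-\mathbb E_n\psi_1)=\sqrt n\,\mathbb E_n\big[DY(e^{Y/\sqrt n}-1)\big]\to_P\tfrac12.$$

So $o_P(1)$ in (B) cannot be replaced by $O_P(1)$.

## 5. Verification for the group lasso

This section is not needed for Theorem 1. It checks the hypotheses, including (F4), for the estimator that Farrell recommends. The methods are standard: localisation by convexity [3], the group cone argument [9], and a sparse eigenvalue bound on the selected model [1]. One argument covers both losses and avoids self-concordance. It gives rates, and does not reproduce the finite-sample constants of [6, Section 6].

For a coefficient matrix $\delta$ with columns $\delta_t$, let $\|\delta\|_{2,1}$ be the sum of the Euclidean norms of its rows. Let $\|\delta\|_F$ be its Frobenius norm, and let $\delta_S$ keep only the rows in $S$. Write $n_t=\sum_id_{t,i}$. The two losses and their associated seminorms are

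$$\begin{aligned}
L(\gamma)&=-\mathbb E_n\log q_D(\gamma), & N(\delta)^2&=\textstyle\sum_{t\ge1}\|z'\delta_t\|^2,\\
L(\beta)&=\textstyle\sum_{t\ge0}\frac n{n_t}\|d_t(Y-z'\beta_t)\|^2,\quad & N(\delta)^2&=\textstyle\sum_{t\ge0}\frac n{n_t}\|d_tz'\delta_t\|^2.
\end{aligned}$$

The two models may use different regressors $z$.

For either loss, let $\tilde\theta$ minimise $L+\lambda\|\cdot\|_{2,1}$. Let $s\ge1$ be an integer. The refit $\hat\theta$ minimises $L$ over matrices supported on the nonzero rows of $\tilde\theta$ and at most $Cs$ further rows, chosen in any way.

Assume (M), $\ell/\sqrt n=o_P(\lambda)$ and $\lambda s=o_P(1)$. Assume also that a nonrandom $\theta^*$, supported on a set $S$ of at most $s$ rows, satisfies the following with probability tending to one.

- **(G1)** For least squares, $\|z'\theta_t^*-m_t\|\le C\lambda\sqrt s$. For the logit, $\|q_t(\theta^*)-\pi_t\|\le C\lambda\sqrt s$, and $q_t(\theta^*)\ge c$ at all sample points.
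- **(G2)** $N(\delta)\ge c\|\delta_S\|_F$ whenever $\|\delta\|_{2,1}\le4\|\delta_S\|_{2,1}$.
- **(G3)** For each fixed $k$, every $\delta$ with at most $ks$ nonzero rows has $N(\delta)\ge c\|\delta\|_F$ and $\|z'\delta_t\|\le C\|\delta_t\|_2$. The constants do not depend on $k$.

**Proposition 3.** *With probability tending to one, $\tilde\theta$ has at most $Cs$ nonzero rows and $\|\hat\theta-\theta^*\|_{2,1}\le C\lambda s$. The error $\|\hat m_t-m_t\|$, respectively $\|\hat\pi_t-\pi_t\|$, is at most $C\lambda\sqrt s$. For the logit, $\hat\pi_t\ge c$ at all sample points.*

*Proof.* With probability tending to one, $n_t\ge cn$ and the following hold for all $h$:

$$|\langle\nabla L(\theta^*),h\rangle|\le\tfrac\lambda4\|h\|_{2,1}+C\lambda\sqrt s\,N(h),\tag{4}$$

$$cN(h)^2\le\nabla^2L(\theta)[h,h]\le CN(h)^2\qquad\text{whenever }\|\theta-\theta^*\|_{2,1}\le1.\tag{5}$$

For (4), split the gradient into noise and approximation error. The noise entries are $\mathbb E_n[(\pi_t-d_t)z_j]$ or $-2(n/n_t)\mathbb E_n[u_tz_j]$. Their largest absolute value is $O_P(\ell/\sqrt n)=o_P(\lambda)$, by the bound on $M_1$ in Lemma 2. Cauchy–Schwarz and (G1) bound the approximation part.

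For least squares, (5) holds because the quadratic form equals $2N(h)^2$. For the logit, with $h_0=0$, it is the average variance

$$\mathbb E_n\sum_{r<t}q_r(\theta)q_t(\theta)(z'h_r-z'h_t)^2.$$

On the stated ball $1\ge q_t(\theta)\ge e^{-2}q_t(\theta^*)\ge c$, which gives (5).

Given any $\theta$, put $\delta=(\theta-\theta^*)/\max(1,\|\theta-\theta^*\|_{2,1})$. By (4) and (5),

$$cN(\delta)^2\le L(\theta^*+\delta)-L(\theta^*)+\tfrac\lambda4\|\delta\|_{2,1}+C\lambda\sqrt s\,N(\delta).\tag{6}$$

Whenever we show $\|\delta\|_{2,1}\le C\lambda s<1$, it follows that $\delta=\theta-\theta^*$.

*Penalised fit.* Take $\theta=\tilde\theta$. Optimality and convexity give

$$L(\theta^*+\delta)-L(\theta^*)\le\lambda\big(2\|\delta_S\|_{2,1}-\|\delta\|_{2,1}\big).$$

Also $2\|\delta_S\|_{2,1}\le\frac12\|\delta\|_{2,1}+C\sqrt s\,N(\delta)$. This is immediate outside the cone in (G2), and follows from (G2) inside it. So (6) becomes

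$$cN(\delta)^2+\tfrac\lambda4\|\delta\|_{2,1}\le C\lambda\sqrt s\,N(\delta).$$

Hence $N(\tilde\theta-\theta^*)\le C\lambda\sqrt s$ and $\|\tilde\theta-\theta^*\|_{2,1}\le C\lambda s$.

*Model size.* Suppose $\tilde\theta$ has at least $ks$ nonzero rows. Form $h$ by scaling $ks$ of them to unit length and setting the other rows to zero. Stationarity, (4), (5) and (G3) give

$$\lambda ks=-\langle\nabla L(\tilde\theta),h\rangle\le\tfrac\lambda4ks+C\lambda\sqrt s\,N(h)\le\tfrac\lambda4ks+C\lambda s\sqrt k.$$

This is impossible for a large enough constant $k$.

*Refit.* Take any $\theta$ on the refitting support with $L(\theta)\le L(\tilde\theta)$. Optimality of $\tilde\theta$ and convexity give

$$L(\theta^*+\delta)-L(\theta^*)\le\lambda\|\tilde\theta-\theta^*\|_{2,1}\le C\lambda^2s.$$

As $\delta$ has at most $Cs$ nonzero rows, (G3) gives $\|\delta\|_{2,1}\le C\sqrt s\,N(\delta)$. Then (6) yields $N(\delta)\le C\lambda\sqrt s$ and $\|\delta\|_{2,1}\le C\lambda s$.

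This sublevel set is therefore compact, so $\hat\theta$ exists and obeys the same bounds. The prediction bounds follow from (G1), (G3) and the Lipschitz continuity of the logit probabilities in their indices. Finally, $\hat\pi_t\ge e^{-2}q_t(\theta^*)$. ∎

**Corollary 4.** *Suppose both losses satisfy the assumptions of Proposition 3, with parameters $(\lambda_D,s_D)$ and $(\lambda_Y,s_Y)$, and*

$$\lambda_D\lambda_Y\sqrt{ns_Ds_Y}=o_P(1),\qquad \ell\lambda_Ys_Y=o_P(1).$$

*If the logit fit uses the outcomes, suppose also that $\ell\lambda_Ds_D=o_P(1)$. Then (F1)–(F4) hold, as does (A) or (B).*

*Proof.* Proposition 3 gives everything except (F3). For that we follow [6] and write $\Delta_t=g+z'(\hat\beta_t-\beta_t^*)$, where $g=z'\beta_t^*-m_t$. Given the $X_i$, the variables $1-a_{t,i}$ are independent, centred and bounded. Chebyshev's inequality and the bound on $M_1$ give

$$\sqrt n\,\mathbb E_n[(1-a_t)\Delta_t]=O_P(\|g\|)+O_P(\ell)\,\|\hat\beta_t-\beta_t^*\|_1=o_P(1).\qquad∎$$

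Farrell's penalties satisfy $\lambda^2\asymp n^{-1}\log^{3/2+\eta}(p\vee n)$ for a chosen $\eta>0$. With a common sparsity bound $s$, all the conditions on $\lambda$ and $s$ above follow from

$$s^2\log^{3+2\eta}(p\vee n)=o(n).$$

This includes refitting on the union of the two selected models. Verifying (2) from the same rates would put an extra factor $\max_i u_{t,i}^2$ on the left.
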